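\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\TT{{\mathbb T}}
\def\ii{{\rm i}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}
\def\cM{{\mathcal M}}
\def\cS{{\mathcal S}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[On Rankin--Cohen brackets of Eisenstein series]
{On Rankin--Cohen brackets of Eisenstein series and eigenforms of analytic rank zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every level and every even weight $k\geq4$, we show that the Hecke
eigenforms with nonzero central $L$-value have the same span as explicit
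Rankin--Cohen brackets of Eisenstein series of about $k/6$ different weights.
For $k\geq 2n+3$, a family of brackets of order $n$ spans all cusp forms if
$3n<k$ and has only the obvious relations otherwise.
\end{abstract}

\maketitle

\section{Introduction}
Let $\cS_k(l)$ be the space of cusp forms of weight $k$ for $\Gamma_1(l)$.
For even $k$, let $\cS_k^0(l)$ be the span of the eigenforms of analytic rank
zero. By these we mean the forms $g(d\tau)$, where $d\mid l$ and $g$ is a
newform of level dividing $l/d$ with $L(g,k/2)\neq0$.

Following the work \cite{BG1} in weight two, Borisov \cite[Theorem 6.5]{B}
proved that $\cS_4^0(l)$ is spanned by the Wronskians of certain weight one
Eisenstein series $s_a$, $a\in\ZZ/l\ZZ$. He asked about a description in
higher weight by higher Cohen operators, and observed that the $s_a$ appear to
be too few for this. He also expected Wronskians of Eisenstein series of higher
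weight to span all cusp forms. We address both points, using the series
\begin{equation}\label{rt}
\begin{aligned}
r_a^{(j)}&={\rm const}+\sum_{m,d>0}d^{j-1}\big(\delta_d^a+(-1)^j\delta_d^{-a}\big)q^{md},\\
t_a^{(j)}&={\rm const}+\sum_{m,d>0}m^{j-1}\big(\delta_d^a+(-1)^j\delta_d^{-a}\big)q^{md}
\end{aligned}
\end{equation}
of weight $j$. For $j=1$ both are equal to $s_a$. We write $[\ ,\ ]_n$ for the
$n$-th Rankin--Cohen bracket, with the usual correction for quasimodular forms
of weight two (Section \ref{sec.mu}).

\smallskip\noindent
{\bf Theorem \ref{main}.}
Let $l\geq1$ and $k=2h\geq4$. Let $J$ be either
$\{1,\dots,\lceil\frac{k+2}6\rceil\}$, or any subset of $\{2,\dots,h-1\}$ that
has at least $k/6$ elements and is a disjoint union of pairs of consecutive
integers. Then $\cS_k^0(l)$ is the span of the forms
$[r_a^{(j)},t_b^{(j)}]_{h-j}$ with $j\in J$ and $a,b\in\ZZ/l\ZZ$.
\smallskip

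For $k=4$ we have $J=\{1\}$, and this is Borisov's theorem. The case $n=1$ of
the next result confirms his expectation in all weights $k\geq5$.

\smallskip\noindent
{\bf Theorem \ref{noncentral}.}
Let $l,n\geq1$ and $k\geq2n+3$. Consider the forms
$[t_a^{(j_1)},t_b^{(j_2)}]_n$ with $j_1+j_2=k-2n$ and $\gcd(a,b,l)=1$. If
$3n<k$, they span $\cS_k(l)$. If $3n\geq k$, they satisfy only the obvious
linear relations, and they fail to span $\cS_k(l)$ for all large primes $l$.
\smallskip

Weight one series alone are enough if Hecke operators are allowed and the level
is large. By Theorem \ref{cyclic}, for fixed $k$ and all but finitely many $l$,
one explicit combination of the $[s_a,s_1]_{k/2-1}$ generates $\cS_k^0(l)$ as a
Hecke module.

The closest earlier results in higher weight concern level one. There the rank
zero space is described in \cite{KLNNX} by brackets $[E_j,E_j]_{h-j}$, with
essentially all $j$ allowed. It is proved in \cite{NSSXY} that $n$-th brackets
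of Eisenstein series of weights at least four span $\cS_k(1)$ when
$k\geq4n+18$; Remark \ref{levelone} lowers this to $k\geq3n+7$. Lam \cite{Lam}
gives bases of $\cS_k(1)$ consisting of first brackets. Wang \cite{Wang} finds
sets of periods that determine a cusp form, by counting sign changes of the
form along geodesics. In higher level, products of two Eisenstein series are
studied in \cite{BG2,DN,KR}.

We keep the scheme of \cite{B}: the map $f\mapsto\sum_NL(T_Nf,s)q^N$ is
factored into a duality map for modular symbols and a map from symbols to
brackets. The resulting formula, Proposition \ref{composition}, is a relative
of the identities of Zagier \cite{Z91} and Choie--Park--Zagier \cite{CPZ}. The
main new ingredient is that one third of the monomials in the Manin symbols
suffices to generate the cuspidal symbols, in every level. For the middle
monomials this follows from Hermite interpolation. For other choices we count
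signs on the Farey tessellation, in the spirit of Cauchy's rigidity theorem and
of \cite{GGT}.

One question remains. We do not prove unconditionally that the size of $J$ in
Theorem \ref{main} is the least possible. A smaller set could work in all
levels only if a positive proportion of the central values vanished for all
large prime levels, which is not expected; see Remark \ref{optimal}.

{\bf Notations.} We put $q=\exp(2\pi\ii\tau)$, $\partial=q\frac d{dq}$ and
$e(z)=\exp(2\pi\ii z)$. The symbol $\delta_d^a$ is $1$ if $d\equiv a\bmod l$
and $0$ otherwise. Throughout, $\Gamma=\Gamma_1(l)$ and $k=w+2\geq4$. Intervals
$[n,n']$ consist of integers.

\section{Modular symbols and Poincar\'e duality}\label{sec.PD}
We regard $\ZZ^2$ as the lattice of linear forms $ax+cy$, so that $\Gamma$ is
the stabilizer of $x$ modulo $l$. A nonzero vector $ax+cy$ also stands for the
cusp $a/c$. Let $V$ be the space of complex forms of degree $w$ in $x,y$, with
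the invariant pairing $\langle\alpha^w,\beta^w\rangle=\det(\alpha,\beta)^w$.

A \emph{frame} is a basis $(\alpha,\beta)$ of $\ZZ^2$ of determinant one. For a
frame,
\begin{equation}\label{pairing}
\langle\alpha^{w-i}\beta^i,\alpha^i\beta^{w-i}\rangle=(-1)^i\tbinom wi^{-1},
\end{equation}
and all other pairs of monomials pair to zero. A frame gives an oriented edge
of the Farey tessellation. The two adjacent triangles $T^\pm(\alpha,\beta)$
have third vertex $\alpha\pm\beta$. The $\Gamma$-orbit of a frame is determined
by the residues $(u,v)$ modulo $l$ with $x=u\alpha+v\beta$, and exactly the
pairs with $\gcd(u,v,l)=1$ occur.

Let $\cC$ be the space of $\Gamma$-equivariant maps $\xi$ from oriented edges
to $V$ that change sign when an edge is reversed. Writing
$\xi(\alpha,\beta)=\sum_i\xi_i(u,v)\alpha^{w-i}\beta^i$ identifies $\cC$ with
the space of arrays that satisfy
\begin{equation}\label{rot}
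\xi_{w-i}(u,v)=(-1)^{i+1}\xi_i(v,-u).
\end{equation}
We set $\xi_i(u,v)=0$ when $\gcd(u,v,l)>1$. The sum of
$\langle\xi(\alpha,\beta),\xi'(\alpha,\beta)\rangle$ over the orbits of frames
is a nondegenerate pairing $\{\xi,\xi'\}$ on $\cC$. We use four kinds of
subspaces of $\cC$.
\begin{itemize}
\item For a \emph{symmetric} set $I=w-I\subseteq[0,w]$, the space $\cC_I$ is
defined by $\xi_i=0$ for $i\notin I$. By \eqref{pairing},
$\cC_I^\perp=\cC_{[0,w]\setminus I}$.
\item The space $\cM$ of \emph{modular symbols} consists of the $\Phi$ whose
sum around each triangle is zero. Such a $\Phi$ extends uniquely to all pairs
of cusps with $\Phi(\alpha,\beta)+\Phi(\beta,\gamma)=\Phi(\alpha,\gamma)$.
\item The space $\cB\subseteq\cM$ of \emph{boundary symbols} consists of the
maps $\kappa(\beta)-\kappa(\alpha)$, where $\kappa$ is an equivariant function
on cusps. Since $\kappa(\alpha)$ is fixed by a unipotent element, it lies in
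$\CC\alpha^w$. Thus $\cB\subseteq\cC_{\{0,w\}}$.
\item For a $V$-valued function $K$ on triangles put $dK=K(T^+)-K(T^-)$. The
space $\cD$ consists of the $dK$ with $K$ equivariant. Summation by parts gives
$\cD^\perp=\cM$.
\end{itemize}
For $I\subseteq[1,w-1]$ it follows that $\cC_I+\cD\subseteq\cB^\perp$.

\begin{definition}
A symmetric set $I\subseteq[1,w-1]$ is \emph{generating} if
$\cC_I+\cD=\cB^\perp$. Equivalently, every $\Phi\in\cM$ with $\Phi_i=0$ for all
$i\in I$ is a boundary symbol.
\end{definition}

For $\Phi\in\cM$, let $K_\Phi(T)$ be the mean of $\Phi(\infty,\alpha)$ over the
three vertices $\alpha$ of $T$. Then $\Phi(\infty,\alpha)-K_\Phi(T)$ is an
equivariant function of the pair $(T,\alpha)$. We define $PD(\Phi)=dK_\Phi$,
that is,
$$PD(\Phi)(\alpha,\beta)=\tfrac13\Phi(\alpha-\beta,\alpha+\beta).$$
This is the higher weight version of the duality map of \cite{B}.

\begin{proposition}\label{hermite}
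The map $PD$ induces an isomorphism $\cM/\cB\to\cB^\perp/\cD$. If $n\geq1$ and
$3n<k$, then $[n,w-n]$ is generating.
\end{proposition}

\begin{proof}
Let $\Phi\in\cM$. Since $3n\leq w+1$, for each triangle $T$ there is
$K'(T)\in V$ with
$$K'(T)\equiv\Phi(\infty,\alpha)-K_\Phi(T)\bmod\alpha^n$$
at all three vertices $\alpha$. We can make $K'$ equivariant by choosing it on
orbit representatives and averaging over their finite stabilizers. The value of
$d(K_\Phi+K')$ on an edge $(\alpha,\beta)$ is divisible by $\alpha^n$ and by
$\beta^n$. Hence $PD(\cM)\subseteq\cC_{[n,w-n]}+\cD\subseteq\cB^\perp$. This
applies in particular to $n=1$.

Now $PD(\Phi)\in\cD$ if and only if $K_\Phi-P$ is equivariant for some constant
$P\in V$. This holds if and only if $\Phi(\infty,\alpha)-P$ is equivariant for
some $P$, that is, if and only if $\Phi\in\cB$. So $\cM/\cB$ embeds in
$\cB^\perp/\cD$. The dimensions agree because $\cD=\cM^\perp$, and both claims
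follow.
\end{proof}

Let $\eta$ be the reflection $x\mapsto x$, $y\mapsto-y$. Define involutions by
$\iota\xi(\alpha,\beta)=\eta\,\xi(\eta\alpha,\eta\beta)$ and
$\iota K(T)=\eta K(\eta T)$. In coordinates,
$(\iota\xi)_i(u,v)=(-1)^i\xi_i(u,-v)$. The involution preserves all the
subspaces above, and it anticommutes with $d$ and with $PD$.

Fix $\nu\in[1,w-1]$ and put $\epsilon=(-1)^{w-\nu}$. Let $\cC_I^\nu$ be the
subspace of $\cC_I$ on which $\iota=-\epsilon$. Given \eqref{rot}, it is cut
out by either of the conditions
\begin{equation}\label{refl}
\xi_i(-u,v)=(-1)^{i-\nu+1}\xi_i(u,v),\qquad
\xi_i(u,-v)=(-1)^{w-\nu-i+1}\xi_i(u,v).
\end{equation}

For $f\in\cS_k(l)$ put
$\Phi_f(\alpha,\beta)=\int_\alpha^\beta f(\tau)(\tau x+y)^w d\tau$. The
Eichler--Shimura theorem says that $(f,g)\mapsto\Phi_f+\iota\Phi_g$ is an
isomorphism $\cS_k(l)^2\to\cM/\cB$; see \cite{Merel,PP}. Together with
Proposition \ref{hermite}, it gives the following.

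\begin{corollary}\label{fxi}
Let $I\subseteq[1,w-1]$ be symmetric. For each $\xi\in\cC_I^\nu$ there is a
unique $f=f_\xi\in\cS_k(l)$ with $\xi\in PD(\Phi_f+\epsilon\iota\Phi_f)+\cD$.
The map $\xi\mapsto f_\xi$ has kernel $\cC_I^\nu\cap\cD$. It is onto if $I$ is
generating.
\end{corollary}

\begin{proposition}\label{indep}
If $3n\geq k$, $2n\leq w$, $I=[n,w-n]$ and $\nu=w-n$, then
$\cC_I^\nu\cap\cD=0$.
\end{proposition}

\begin{proof}
Let $dK\in\cC_I^\nu$ with $K$ equivariant. We may assume $\iota K=(-1)^nK$. The
class of $K(T)$ modulo $\alpha^n$ is the same for all triangles $T$ with vertex
$\alpha$. It is therefore fixed by the substitution
$\beta\mapsto\beta+l\alpha$, where $(\alpha,\beta)$ is a frame. This forces
$$K(T)\equiv\kappa(\alpha)\,\alpha^{n-1}\beta^{w-n+1}\bmod\alpha^n$$
for a $\Gamma$-invariant scalar function $\kappa$ on primitive vectors. We have
$\kappa(-\alpha)=(-1)^w\kappa(\alpha)$, and the condition on $\iota K$ gives
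$\kappa(\eta\alpha)=(-1)^{w+1}\kappa(\alpha)$. Hence $\kappa(y)=0$, and
$\kappa(x)=0$ if $w$ is even.

Let $T$ have vertices $\alpha,\beta,\gamma$, where $(\alpha,\beta)$ is a frame
and $\alpha+\beta+\gamma=0$. Then $K(T)=(\alpha\beta\gamma)^{n-1}R$ with
$\deg R=w-3n+3\leq1$. If this degree is negative, we are done. Otherwise
$R\equiv(-1)^{n-1}\kappa(\alpha)\beta^{\deg R}\bmod\alpha$, and cyclically, so
it suffices to prove $\kappa=0$.

If $\deg R=0$, then $\kappa(\alpha)=\kappa(\beta)$ for all frames, so
$\kappa=\kappa(y)=0$. If $\deg R=1$, then
$\kappa(\alpha)=(-1)^{n-1}\det(\alpha,R)$, so
$\kappa(\alpha)+\kappa(\beta)+\kappa(\gamma)=0$. Thus $\kappa$ is determined by
$\kappa(x)$ and $\kappa(y)$, which settles the case of even $w$. For odd $w$
the relation makes $\kappa$ linear, and $\kappa(y+lx)=\kappa(y)$ gives
$\kappa(x)=0$.
\end{proof}

\section{Sign counting for modular symbols}\label{sec.sign}
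This section supplies the second family of generating sets.

\begin{proposition}\label{pairs}
Let $k$ be even. Let $I\subseteq[1,w-1]$ be a symmetric set that does not
contain $w/2$ and is a disjoint union of pairs of consecutive integers. If
$3|I|\geq k$, then $I$ is generating.
\end{proposition}

We fix such an $I$. For a real form $z=\sum z_iX^{w-i}Y^i$ define the
\emph{flux}
$$\phi(z)=\sum\sgn(z_iz_j).$$
The sum is over those $i<j$ for which $z_i,z_j$ are successive nonzero
coefficients, $j-i$ is odd, and $w/2$ is not strictly between $i$ and $j$.

A \emph{relation} is a triple of real forms $z^1(X,Y)$, $z^2(Y,Z)$, $z^3(Z,X)$
of degree $w$ whose sum is divisible by $X+Y+Z$. It is \emph{split} if the
three middle coefficients vanish and, for each variable, the terms in which
that variable has exponent greater than $w/2$ add up to a multiple of $X+Y+Z$.

\begin{lemma}\label{flux}
Suppose that the coefficients with index in $I$ vanish in all three forms of a
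relation. Then $\phi(z^1)+\phi(z^2)+\phi(z^3)\geq0$. If equality holds and
$X^w$ has the same coefficient in $z^1$ and $z^3$, then the relation is split.
\end{lemma}

\begin{proof}
\emph{Step 1: a triangular array.}
Write $z^1+z^2+z^3+(X+Y+Z)R=0$. Let $\Delta$ be the triangular grid of points
$(a,b,c)\in\ZZ_{\geq0}^3$ with $a+b+c=k$. Label $(a,b,c)$ by the coefficient of
$X^aY^bZ^c$ in
$$XYz^1+YZz^2+ZXz^3+XYZR.$$
The three corners have label zero, and the rest of each side carries the
coefficients of one of the three forms. The grid is divided into
\begin{align*}
\text{up triangles }&\{(a+1,b,c),(a,b+1,c),(a,b,c+1)\},\\
\text{down triangles }&\{(a,b+1,c+1),(a+1,b,c+1),(a+1,b+1,c)\},
\end{align*}
indexed by $a+b+c=k-1$ and $a+b+c=k-2$ respectively. There are $k$ more up
triangles than down triangles. The equation defining $R$ says exactly that the
labels of each down triangle add up to zero.

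\emph{Step 2: the zero set.}
Call a connected component of the set of points with label zero a \emph{block}.
We claim that every block has the form
$$\Lambda=\{(a,b,c)\in\Delta: a\leq A,\ b\leq B,\ c\leq C\}.$$
Take a maximal nonempty set $\Lambda$ of this form inside the block. If it is
not the whole block, there is an adjacent zero, say in the row $a=A+1$,
$b\leq B$, $c\leq C$. Any two neighbours in this row form a down triangle with
a point of $\Lambda$. So the whole row vanishes, contrary to maximality.

Call a block \emph{big} if it meets all three sides. For a big block the sums
$A+B$, $B+C$, $C+A$ are at least $k$. Its complement then consists of the three
regions $a>A$, $b>B$, $c>C$, and no up or down triangle meets two of them. Each
region misses a side, so there is at most one big block.

\emph{Step 3: filling in signs.}
Give each point the sign of its label. We now change the zero signs to $\pm1$
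in every block that is not big, except at the corners of $\Delta$. We claim
that the new signs on the sides can be prescribed freely, in such a way that
every down triangle outside the big block contains both signs.

This is automatic for a down triangle with at most one zero label. Any other
down triangle lies in a block. Suppose that this block misses the side $c=0$.
Then the vertex $(a+1,b+1,c)$ of the triangle lies on no side, and it
determines the triangle. Proceeding in order of decreasing $c$, give it the
sign opposite to that of $(a+1,b,c+1)$. Points not covered by this rule receive
any sign. This proves the claim.

Give each edge of the grid the product of the signs at its ends, and let
$\Sigma$ be the total over the edges on the three sides. Let $\sigma(t)$ be the
total over the edges of a triangle $t$. Always $\sigma(t)\geq-1$, with equality
if $t$ contains both signs. Edges on the sides lie in one up triangle only, and
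all other edges lie in one triangle of each kind. Therefore
$$\Sigma=\sum_{\rm up}\sigma(t)-\sum_{\rm down}\sigma(t).$$
If there is no big block, this gives $\Sigma\geq-k$.

If there is a big block $\Lambda$, then $\Sigma\geq0$. Indeed, triangles with
two vertices in $\Lambda$ contribute nothing. The up triangles with two
vertices in the region $a>A$ are those of index $a\geq A+1$. The down triangles
meeting this region are those of index $a\geq A$. These two families have the
same size, and the same holds for the other two regions.

\emph{Step 4: comparison with the flux.}
Consider a maximal run of $g$ zero coefficients of one of the three forms,
outside the big block. Choose its signs to minimize the total over the edges
that touch it. If the run lies between nonzero coefficients $z_i$ and $z_j$,
the minimum is $\sgn(z_iz_j)-g$ for even $g$, and at most $1-g$ for odd $g$. If
the run contains $0$ or $w$, the minimum is $-\min(g,w)$.

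Let the run contain $m$ elements of $I$. The number $m$ is even, and
$0,w/2,w\notin I$. So in every case the contribution of the run to the flux
exceeds its contribution to $\Sigma$ by at least $m$. The excess is greater
than $m$ if the run contains $0$ or $w$. Edges between two nonzero coefficients
contribute equally to the flux and to $\Sigma$.

Suppose that there is no big block. Then the total flux is at least
$\Sigma+3|I|\geq0$. Suppose also that the two coefficients of $X^w$ agree. If
they vanish, there is a run containing $0$ or $w$. If not, the up triangle at
the corner $(k,0,0)$ has $\sigma=1$. In both cases the total flux is positive.

Suppose that there is a big block $\Lambda$. It meets each side in a segment,
which contributes nothing to $\Sigma$. If the segment contains the middle of
the side, it contributes nothing to the flux either. If not, it contributes at
least $-1$ to the flux, while the other runs on that side contain at least
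$|I|/2\geq2$ elements of $I$. So the total flux is at least $\Sigma\geq0$, and
it can vanish only if $\Lambda$ contains all three middles. In that case, keep
the labels in one of the three regions and replace the others by zero. The
labels of each down triangle still add up to zero, which says that the relation
is split.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pairs}]
Let $\Phi\in\cM$ have $\Phi_i=0$ for $i\in I$. We may assume that $\Phi$ is
real. For each frame $(\alpha,\beta)$ put $\gamma=-\alpha-\beta$. The values of
$\Phi$ on the frames $(\alpha,\beta)$, $(\beta,\gamma)$, $(\gamma,\alpha)$,
written in those bases, form a relation. By \eqref{rot}, passing from
$(\alpha,\beta)$ to $(\beta,-\alpha)$ changes the sign of the flux. So the
total fluxes of these relations, summed over the orbits of frames, give zero.
By Lemma \ref{flux}, each total flux vanishes.

The same is true after adding to $\Phi$ a real boundary symbol, and this does
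not affect which relations are split. Since $w$ is even, for a given frame we
can choose the boundary symbol so that the two coefficients of $\alpha^w$
agree. By Lemma \ref{flux}, all the relations are split.

Let $\kappa(\alpha)$ be the sum of the terms of $\Phi(\alpha,\beta)$ in which
$\alpha$ has exponent greater than $w/2$. By splitness it does not depend on
the neighbour $\beta$, and $\Phi(\alpha,\beta)=\kappa(\alpha)-\kappa(\beta)$.
Thus $\Phi\in\cB$.
\end{proof}

\section{The bracket map}\label{sec.mu}
We recall some classical facts about the series \eqref{rt}; see
\cite[\S3]{Kato}. Up to nonzero factors, $t_a^{(j)}$ and $r_a^{(j)}$ are the
holomorphic parts of the Hecke sums
\begin{equation}\label{hecke}
\sideset{}{'}\sum_{c\equiv a\ (l),\ d}(c\tau+d)^{-j},\qquad
\sideset{}{'}\sum_{c,d}e(-ad/l)(lc\tau+d)^{-j}.
\end{equation}
This fixes the constant terms. For $j\neq2$ both series are modular of weight
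$j$ for $\Gamma$. With $G_2=-\frac1{24}+\sum\sigma_1(N)q^N$, the forms
$r_a^{(2)}-2\delta_a^0G_2$ and $t_a^{(2)}-\frac2lG_2$ are modular. Replacing
$a$ by $-a$ multiplies each series by $(-1)^j$.

For such a series $f$ of weight $j$ put
$$f_n=\frac{\partial^nf}{n!\,(n+j-1)!}\qquad(n\geq0).$$
Put $f_{-1}=-\lambda$ if $j=2$ and $f-2\lambda G_2$ is modular, and put
$f_{-1}=0$ if $j\neq2$. We define
$$[f,g]_n=\sum_{n_1+n_2=n,\ n_1,n_2\geq-1}(-1)^{n_1}f_{n_1}g_{n_2}.$$
For modular $f$ and $g$ this is a nonzero multiple of the usual bracket. In
particular $[s_a,s_b]_1=s_a\partial s_b-s_b\partial s_a$. The correction in
weight two is that of \cite{Z91,CPZ}. Clearly $[g,f]_n=(-1)^n[f,g]_n$.

For $n\geq1$, the bracket of series of weights $j_1$ and $j_2$ lies in
$\cS_{j_1+j_2+2n}(l)$. Indeed, the series $\tilde f(\tau,X)=\sum f_nX^n$
satisfies
$$\tilde f\Big(\gamma\tau,\frac X{(c\tau+d)^2}\Big)
=(c\tau+d)^j\exp\Big(\frac{cX}{2\pi\ii(c\tau+d)}\Big)\widetilde{f|\gamma}(\tau,X)$$
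for $\gamma\in SL_2(\ZZ)$ with bottom row $(c,d)$, where $G_2|\gamma$ is read
as $G_2$; see \cite{Z91,Z94}. The exponentials cancel in
$\tilde f(\tau,-X)\tilde g(\tau,X)$. For $n\geq1$ every term of the bracket
contains a derivative, so the bracket vanishes at all cusps.

For an integer $e$ let $E_a^e=r_a^{(1+e)}$ if $e\geq0$, and
$E_a^e=t_a^{(1-e)}$ if $e\leq0$. For $i\in[1,w-1]$ put
\begin{gather*}
n(i)=\min(i,w-i,\nu,w-\nu)=\min(i,\nu)+\min(w-i,\nu)-\nu,\\
F_i(u,v)=(-1)^{i+\min(i,\nu)}\,\frac{\nu!\,(w-\nu)!}{4\binom wi}\,
[E_u^{i-\nu},E_v^{w-\nu-i}]_{n(i)}\in\cS_k(l).
\end{gather*}

\begin{definition}
For symmetric $I\subseteq[1,w-1]$, the \emph{bracket map}
$\mu:\cC_I^\nu\to\cS_k(l)$ is $\mu(\xi)=\sum_{i,u,v}\xi_i(u,v)F_i(u,v)$.
\end{definition}

By the \emph{obvious relations} among the $F_i(u,v)$ we mean the linear
consequences of $E_{-a}^e=(-1)^{e+1}E_a^e$ and $[g,f]_n=(-1)^n[f,g]_n$.

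\begin{proposition}\label{immu}
The image of $\mu$ is the span of the $F_i(u,v)$ with $i\in I$ and
$\gcd(u,v,l)=1$. If $\mu$ is injective, these forms satisfy only the obvious
relations.
\end{proposition}

\begin{proof}
By the second formula for $n(i)$, the obvious relations say that the array
$F_i(u,v)$ satisfies \eqref{rot} and \eqref{refl}. These conditions express
invariance under a finite group of signed permutations. Averaging a scalar
array $\xi$ over this group projects it to $\cC_I^\nu$, and changes
$\sum\xi_i(u,v)F_i(u,v)$ only by obvious relations.
\end{proof}

\section{The composition map}\label{sec.comp}
Let $\TT$ be the algebra generated by all the Hecke operators $T_N$ and the
diamond operators on $\cS_k(l)$. The pairing $(T,f)\mapsto a_1(Tf)$ between
$\TT$ and $\cS_k(l)$ is perfect. So for $f\in\cS_k(l)$ the series
$$\rho(f)=\sum_{N>0}q^N\int_0^{\ii\infty}(T_Nf)(\tau)\,\tau^\nu d\tau$$
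is a cusp form, and $\rho$ commutes with $\TT$. The integral is a nonzero
constant times $L(T_Nf,\nu+1)$.

Call a series \emph{elementary} if it equals $\sum_{m,d>0}P(m,d)q^{md}$, where
$P$ is a polynomial whose coefficients may depend on $m$ and $d$ modulo $l$. We
write $\sim$ for equality up to an elementary series.

\begin{lemma}\label{elem}
An elementary series that lies in $\cS_k(l)$ is zero.
\end{lemma}

\begin{proof}
Write the series as $F=\sum_gF_g$, where $g$ runs over newforms and $F_g$ is a
combination of the $g(d\tau)$. Fix $N$. For primes $p\nmid Nl$,
$$\sum_ga_N(F_g)\,a_p(g)=a_{Np}(F)=\sum_{md=N}\big(P(mp,d)+P(m,dp)\big).$$
The right side is a linear combination of functions $\chi(p)p^e$, with $\chi$ a
Dirichlet character. These are Frobenius traces of one-dimensional Galois
representations. The $a_p(g)$ are Frobenius traces of pairwise non-isomorphic
irreducible two-dimensional representations \cite{Ribet}. By the Chebotarev
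theorem and linear independence of characters, all $a_N(F_g)$ vanish.
\end{proof}

\begin{proposition}\label{composition}
For symmetric $I\subseteq[1,w-1]$ and $\xi\in\cC_I^\nu$ we have
$\mu(\xi)=2\epsilon\rho(f_\xi)$.
\end{proposition}

\begin{proof}
For $\Phi\in\cM$ put
$$\varrho(\Phi)=\sum_{(A,B)}\langle\Phi(B,A),A^{w-\nu}B^\nu\rangle\,q^{\det(A,B)}.$$
The sum is over the $\Gamma$-orbits of pairs of integer vectors with
$\det(A,B)>0$ and $A\equiv x\bmod l$. The matrices with columns $A,B$ and
determinant $N$ are the cosets that define $T_N$. By a change of variable, the
$N$-th coefficient of $\varrho(\Phi_f)$ is
$\langle\Phi_{T_Nf}(0,\infty),x^{w-\nu}y^\nu\rangle$. So
$\varrho(\Phi_f)=\epsilon\rho(f)$. The substitution
$(A,B)\mapsto(\eta A,-\eta B)$ gives $\varrho(\iota\Phi)=\epsilon\varrho(\Phi)$.
Now take $f=f_\xi$ and $\Phi=\Phi_f+\epsilon\iota\Phi_f$. Then
$\varrho(\Phi)=2\epsilon\rho(f)$, and by Lemma \ref{elem} it suffices to prove
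$\varrho(\Phi)\sim\mu(\xi)$.

We have $\xi=dK$ with $K-K_\Phi$ equivariant, so
$b(T,\alpha)=\Phi(\infty,\alpha)-K(T)$ is equivariant. Let $T_B$ and $T_A$ be
the first and last triangles on the geodesic from $B$ to $A$. If this geodesic
is an edge, take both to be $T^+$ of the frame on the rays of $A$ and $B$. Then
\begin{equation}\label{cross}
\Phi(B,A)=b(T_A,A)-b(T_B,B)+\big(K(T_A)-K(T_B)\big).
\end{equation}

There is a unique frame with $A=d\alpha$, $B=t\alpha+m\beta$, $d>0$ and
$0\leq t<m$. For this frame $T_A=T^+(\alpha,\beta)$ and $\det(A,B)=md$. Fix the
orbit of the frame. The contribution of $b(T_A,A)$ to $\varrho(\Phi)$ is then a
polynomial in $d,m,t$ with periodic coefficients, and summing over $t$ gives an
elementary series. The term $b(T_B,B)$ is treated in the same way, using
$B=m\beta$ and $A=d\alpha+t\beta$ with $0\leq t<d$.

The last term of \eqref{cross} is the sum of $\xi$ over the edges crossed by
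the geodesic. These edges correspond bijectively to the frames with
$$A=d_1\alpha+d_2\beta,\qquad B=-m_2\alpha+m_1\beta,\qquad m_1,d_1,m_2,d_2>0,$$
and the crossing goes from $T^-$ to $T^+$. The condition $A\equiv x$ means
$(d_1,d_2)\equiv(u,v)$. Hence
\begin{equation}\label{bulk}
\varrho(\Phi)\sim\sum_{i}\sum_{m_1,d_1,m_2,d_2>0}\xi_i(d_1,d_2)\,
\langle\alpha^{w-i}\beta^i,A^{w-\nu}B^\nu\rangle\,q^{m_1d_1+m_2d_2}.
\end{equation}
By \eqref{pairing}, the pairing here equals
$$(-1)^i\,\frac{\nu!\,(w-\nu)!}{\binom wi}\sum(-1)^{b_2}
\frac{d_1^{a_1}m_1^{b_1}}{a_1!\,b_1!}\cdot\frac{d_2^{a_2}m_2^{b_2}}{a_2!\,b_2!}.$$
The sum is over nonnegative integers with $b_1+b_2=\nu$, $a_1-b_1=i-\nu$ and
$a_2-b_2=w-\nu-i$. Put $n_1=\min(a_1,b_1)$ and $n_2=\min(a_2,b_2)$. Then
$n_1+n_2=n(i)$ and $(-1)^{b_2}=(-1)^{\min(i,\nu)+n_1}$.

On the other hand, if $a_1-b_1=e$, the nonconstant part of $(E_u^e)_{n_1}$ is
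$$\sum_{m,d>0}\frac{d^{a_1}m^{b_1}}{a_1!\,b_1!}
\big(\delta_d^u+(-1)^{e+1}\delta_d^{-u}\big)q^{md}.$$
Insert this, and the same formula for the second factor, into $\mu(\xi)$. The
terms that involve a constant are elementary. By \eqref{refl}, the four
products of $\delta$-symbols contribute equally, and we obtain the right side
of \eqref{bulk}.
\end{proof}

\section{Relation to Hecke eigenforms of rank zero}
We use two standard facts about a newform $g$ of weight $k$. First, the
reciprocal roots of its Euler polynomial $P_p$ at any prime $p$ have absolute
value at most $p^{(k-1)/2}$; see \cite{Deligne} and \cite[\S4.6]{Miyake}.
Second, $L(g,s)\neq0$ for $s\geq(k+1)/2$; see \cite{JS}.

Let $f$ be a normalized eigenform of $\TT$ in the span of the $g(d\tau)$. Then
$$L(f,s)=L(g,s)\prod_{p\mid l}\frac{P_p(p^{-s})}{1-a_p(f)p^{-s}},$$
and the product is a Dirichlet polynomial. Hence $1-a_p(f)X$ divides $P_p(X)$
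for $p\mid l$. So the product is nonzero for $s\geq k/2$, and
\begin{equation}\label{del}
|a_N(f)|\leq\sigma_0(N)N^{(k-1)/2}.
\end{equation}

\begin{proposition}\label{imrho}
If $\nu+1=k/2$, the image of $\rho$ is $\cS_k^0(l)$. If $\nu+1>k/2$, then
$\rho$ is bijective.
\end{proposition}

\begin{proof}
The map $\rho$ commutes with $\TT$, so it preserves the span of the $g(d\tau)$
for each newform $g$. If $L(g,\nu+1)=0$, it vanishes on this span. Otherwise it
is injective there. Indeed, a nonzero kernel would contain a normalized
eigenform $f$, whereas $\rho(f)$ is a nonzero constant times
$L(f,\nu+1)f\neq0$.
\end{proof}

\begin{corollary}\label{general}
Let $I$ be generating. The forms $F_i(u,v)$ with $i\in I$ and $\gcd(u,v,l)=1$
span $\cS_k^0(l)$ if $\nu+1=k/2$, and they span $\cS_k(l)$ if $\nu+1>k/2$.
\end{corollary}

\begin{proof}
Combine Corollary \ref{fxi} with Propositions \ref{immu}, \ref{composition}
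and \ref{imrho}.
\end{proof}

\begin{theorem}\label{main}
Let $l\geq1$ and $k=2h\geq4$. Let $J$ be either
$\{1,\dots,\lceil\frac{k+2}6\rceil\}$, or any subset of $\{2,\dots,h-1\}$ that
has at least $k/6$ elements and is a disjoint union of pairs of consecutive
integers. Then $\cS_k^0(l)$ is the span of the forms
$$[r_a^{(j)},t_b^{(j)}]_{h-j},\qquad j\in J,\quad a,b\in\ZZ/l\ZZ.$$
The pairs with $\gcd(a,b,l)=1$ already suffice.
\end{theorem}

\begin{proof}
Take $\nu=h-1$ and $I=\{\nu\pm(j-1):j\in J\}$. For $i=\nu+j-1$, the form
$F_i(a,b)$ is a nonzero multiple of $[r_a^{(j)},t_b^{(j)}]_{h-j}$. The index
$w-i$ gives the same forms up to nonzero factors.

In the first case $I=[n,w-n]$ with $n=h-\lceil\frac{k+2}6\rceil$, and
$3\leq3n<k$. In the second case $3|I|=6|J|\geq k$. So $I$ is generating, by
Proposition \ref{hermite} or Proposition \ref{pairs}. Corollary \ref{general}
proves the claim for the pairs with $\gcd(a,b,l)=1$.

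If $\gcd(a,b,l)=d$, the bracket is a multiple of $F(d\tau)$, where $F$ is the
bracket of level $l/d$ with subscripts $a/d$ and $b/d$. Since
$F\in\cS_k^0(l/d)$, the bracket lies in $\cS_k^0(l)$.
\end{proof}

\begin{corollary}
For $J$ as above, the eigenforms of weight $k$ and analytic rank zero for
$\Gamma_0(l)$ have the same span as the forms
$\sum_{u\in(\ZZ/l\ZZ)^*}[r_{ua}^{(j)},t_{ub}^{(j)}]_{h-j}$ with $j\in J$ and
$a,b\in\ZZ/l\ZZ$.
\end{corollary}

\begin{proof}
By \eqref{hecke}, a matrix in $\Gamma_0(l)$ multiplies the subscripts of both
series by its upper left entry. Now average Theorem \ref{main} over
$\Gamma_0(l)/\Gamma$.
\end{proof}

\begin{theorem}\label{noncentral}
Let $l,n\geq1$ and $k\geq2n+3$. Consider the forms
$$[t_a^{(j_1)},t_b^{(j_2)}]_n,\qquad j_1,j_2\geq1,\quad j_1+j_2=k-2n,\quad\gcd(a,b,l)=1.$$
If $3n<k$, they span $\cS_k(l)$. If $3n\geq k$, they satisfy only the obvious
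linear relations, and they fail to span $\cS_k(l)$ for all large primes $l$.
\end{theorem}

\begin{proof}
Take $\nu=w-n$ and $I=[n,w-n]$. Then $\nu+1>k/2$, and up to nonzero factors the
$F_i(a,b)$ with $i\in I$ are the listed forms. If $3n<k$, apply Proposition
\ref{hermite} and Corollary \ref{general}. If $3n\geq k$, then $\mu$ is
injective by Corollary \ref{fxi} and Propositions \ref{indep},
\ref{composition} and \ref{imrho}. So Proposition \ref{immu} applies.

For prime $l$ and fixed $k$, the obvious relations leave at most
$|I|l^2/8+O(l)$ forms, while $\dim\cS_k(l)=(k-1)l^2/24+O(l)$. Here
$|I|=k-2n-1$, and $3|I|<k-1$ when $3n\geq k$.
\end{proof}

\begin{remark}\label{levelone}
Take instead $\nu=w-n$ and $I=[n+2,w-n-2]$. Corollary \ref{general} shows that
for $k\geq3n+7$ the brackets with $j_1,j_2\geq3$ already span $\cS_k(l)$. These
involve no quasimodular forms. For $l=1$ they are the brackets of
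\cite{NSSXY}.
\end{remark}

\begin{remark}\label{optimal}
Suppose that $J\subseteq[1,h-1]$ has fewer than $(k+2)/6$ elements if $1\in J$,
and fewer than $k/6$ elements if $1\notin J$. Then $3|I|\leq k-2$. By the count
above, the conclusion of Theorem \ref{main} for a large prime $l$ would force a
proportion at least $\frac1{k-1}-o(1)$ of the central values to vanish.

Some condition on $J$ besides its size is certainly needed. For $l=2$ all the
series of odd weight vanish. But $\cS_k^0(2)\neq0$ for even $k\geq8$, because
the cusp form
$$q\prod_{N>0}(1-q^N)^8(1-q^{2N})^8\cdot\big(G_2(\tau)-2G_2(2\tau)\big)^{(k-8)/2}$$
is positive on the imaginary axis.
\end{remark}

\section{Brackets of weight one series}
The last example shows that some levels must be excluded from the following
theorem.

\begin{theorem}\label{cyclic}
Fix $k=2h\geq4$. For all sufficiently large $l$, the $\TT$-module $\cS_k^0(l)$
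is generated by the single form
$$F=\sum_{u\in(\ZZ/l\ZZ)^*}\sin(2\pi u/l)\,[s_u,s_1]_{h-1}.$$
\end{theorem}

\begin{proof}
Take $\nu=h-1$ and $I=\{\nu\}$. Consider the array that equals $\sin(2\pi u/l)$
at $(u,1)$ for units $u$, and is zero elsewhere. Let $\xi\in\cC_I^\nu$ be its
average, as in the proof of Proposition \ref{immu}, and let $f=f_\xi$. Then $F$
is a nonzero multiple of $\rho(f)$. By Proposition \ref{imrho}, it suffices to
show that $\TT f=\cS_k(l)$.

Put $f^*(\tau)=\overline{f(-\bar\tau)}$ and $Wg(\tau)=\tau^{-k}g(-1/l\tau)$.
The Petersson product $(Wg,f^*)$ is a nondegenerate bilinear form in $f$ and
$g$, for which $\TT$ is self-adjoint. So if $\TT f\neq\cS_k(l)$, there is a
normalized eigenform $g=\sum a_Nq^N$ of $\TT$, with some character $\chi$, such
that $(Wg,f^*)=0$. Haberland's formula \cite[\S3]{PP} says that
$\{PD(\Phi_f),\Phi_{g'}\}=0$, and that $\{PD(\iota\Phi_f),\Phi_{g'}\}$ is a
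constant times $(g',f^*)$, for all cusp forms $g'$. Since $\cD\perp\cM$, we get
$\{\xi,\Phi_{Wg}\}=0$.

Our array is odd in $u$, so $\xi$ is also its average under the symmetry
\eqref{rot} alone. The function
$\langle\alpha^\nu\beta^\nu,\Phi_{Wg}(\alpha,\beta)\rangle$ has that symmetry.
So we may compute $\{\xi,\Phi_{Wg}\}$ with the original array. The pair $(u,1)$
is represented by the frame $(-y,x+uy)$, and $\tau\mapsto-1/l\tau$ sends its
edge to the vertical line over $-u/l$. We obtain
\begin{equation}\label{zero}
\sum_{u\in(\ZZ/l\ZZ)^*}\sin(2\pi u/l)\,L_u=0,\qquad
L_u=\frac{(2\pi)^h}{(h-1)!}\int_0^\infty g(u/l+\ii t)\,t^{h-1}dt.
\end{equation}

We refute \eqref{zero} by a standard first moment estimate. Let $\bar u$ be the
inverse of $u$ modulo $l$. Split the integral at $t=1/X$, and apply a matrix of
$\Gamma_0(l)$ with first column $(u,l)$ to the lower part. This gives
$$L_u=\sum_N\frac{a_N}{N^h}\Big(e(Nu/l)\,\omega(N/X)
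+\ii^k\chi(\bar u)\,e(-N\bar u/l)\,\omega(NX/l^2)\Big),$$
where $\omega(z)=\frac1{(h-1)!}\int_{2\pi z}^\infty\exp(-t)\,t^{h-1}dt$. Take
$X=l^{7/4}$.

In the first part, summation over $u$ produces the Ramanujan sums
$c_l(N\pm1)$, which are bounded by $\gcd(N\pm1,l)$. The term $N=1$ contributes
to \eqref{zero} an amount of absolute value $(\frac12+o(1))\varphi(l)$. By
\eqref{del}, the other terms contribute
$O(l^\varepsilon X^{1/2})=O(l^{7/8+\varepsilon})$.

The second part produces the sums ${\rm Kl}(\pm1,-N)$, where
$${\rm Kl}(m,m')=\sum_u\chi(\bar u)\,e\big((mu+m'\bar u)/l\big).$$
Kloosterman's fourth moment argument bounds them by $O(l^{3/4+\varepsilon})$,
as we now recall. The sum $\sum_{m,m'}|{\rm Kl}(m,m')|^4$ is at most $l^2$
times the number of solutions in units of $u_1+u_2\equiv u_3+u_4$ and
$\bar u_1+\bar u_2\equiv\bar u_3+\bar u_4$. These congruences imply
$(u_1+u_2)(u_1-u_3)(u_3-u_2)\equiv0$, so there are $O(l^{2+\varepsilon})$
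solutions. Each value $|{\rm Kl}(\pm1,m')|$ occurs at least $\varphi(l)$ times
in the sum, which gives the bound.

So the second part contributes
$O(l^{3/4+\varepsilon}(l^2/X)^{1/2})=O(l^{7/8+\varepsilon})$. The implied
constants depend only on $k$ and $\varepsilon$. This contradicts \eqref{zero}
for large $l$.
\end{proof}

\end{document}
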